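# Syntactic Monoids in a Variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Milius and Urbat proved that the syntactic monoid of a language in a commutative variety $\mathcal D$ is the transition monoid of its minimal automaton, and that for locally finite $\mathcal D$ it is finite exactly if the language is regular. We extend both results to varieties that are not commutative, and we make the second one quantitative. Let $w(n)$ be the worst-case number of words needed to generate, as an algebra in $\mathcal D$, the syntactic monoid of an $n$-state automaton. For every nontrivial variety, either $w(n)=\Theta(n^{2c})$ for an integer $c\ge1$, or $w(n)\ge 2^n/(2n)$ infinitely often. The first case occurs precisely if $w$ has finite values and $\mathcal D$ is a Mal'cev variety of supernilpotence class $c$. Without a cube term, $w(n)\ge n^n$ for all $n$. We obtain the same classification of polynomial growth for arbitrary generators, in place of words, if $\mathcal D$ is commutative, locally finite, congruence modular or idempotent. In particular, in a commutative variety the growth is either quadratic or eventually at least $n^n$.

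## 1 Introduction

Algebraic automata theory replaces a machine by an algebra, and the price of this step depends on the type of machine. A deterministic automaton with $n$ states may have a syntactic monoid with $n^n$ elements. A weighted automaton over a field has a syntactic algebra of dimension at most $n^2$.

Adámek, Milius and Urbat [1] showed that these algebras are instances of one construction. For a *commutative* variety $\mathcal D$ and a language $L$ in $\mathcal D$, they proved that the syntactic $\mathcal D$-monoid $\mathsf{Syn}(L)$ is

1. the quotient of a free $\mathcal D$-monoid by the syntactic congruence,
2. the transition $\mathcal D$-monoid of the minimal automaton, and
3. finite exactly if $L$ is regular, provided that $\mathcal D$ is locally finite.

Commutativity excludes, for example, automata whose states form a boolean algebra, a lattice or a nonabelian group. Moreover, (3) does not say how large $\mathsf{Syn}(L)$ is. Our aim is to remove the hypothesis and to find out which growth rates are possible.

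Section 3 establishes (1)–(3) without commutativity. This is easy once the multiplication is required to be linear on one side only. The main results concern size. In Section 4 we count the words needed to generate $\mathsf{Syn}(L)$ and prove a trichotomy for all varieties (Theorem 4.3). Polynomial growth forces a supernilpotent Mal'cev variety, and its exponent is then exactly twice the class. Among varieties without a cube term, the classical bound $n^n$ is the *smallest* possible. All lower bounds there use three input letters.

In Section 5 we admit arbitrary generators. Lower bounds are harder here, since one generator may encode many words. We show that the classification survives in four classes of varieties, among them all commutative ones and all locally finite ones (Theorem 5.1). The longer proofs are in the Appendix.

**Related work.** The journal version [2] of [1] adds ordered algebras and an abstract existence criterion. Mere existence of syntactic algebras is known in great generality [4, 7]. Lenke, Milius, Urbat and Wißmann [14] relate automata and finitely generated recognizers for noncommutative monads, and note that syntactic bialgebras exist. Our one-sided monoids generalize distributively generated near-rings [10], and Theorem 3.3 is an algebraic counterpart of Steinberg's theorem on compact automata [16]. We know of no earlier classification of the size of syntactic monoids across varieties.

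The methods come from universal algebra. Cube terms were introduced in [6] to characterize finite algebras with few subpowers, and the idea behind Theorem 4.3(a) originates there. The link between nilpotence and small free algebras is due to Higman [11], Berman and Blok [5] and Kearnes [12]. Our upper bound adapts the generating sets of Bulatov and Dalmau [8].

## 2 Preliminaries

Throughout, $\mathcal D$ is a nontrivial variety over a finitary, possibly infinite, signature. We write $\Psi S$ for the free algebra on a set $S$ and identify its elements with terms. A *polynomial* is a term operation with some arguments fixed to constants. We write $\langle G\rangle$ for the subalgebra generated by $G$, and $[n]=\{1,\dots,n\}$.

The variety is *commutative* if all term operations are homomorphisms, and *idempotent* if all terms satisfy $t(x,\dots,x)=x$.

**Definition 2.1** ([6]). For a set $B$ of argument positions of a term $t$, let $t[B]\in\Psi\{x,y\}$ be the result of putting $y$ at the positions in $B$ and $x$ elsewhere. Call $B$ *null* if $t[B]=x$. A *cube term* is a term whose positions are covered by null sets.

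A term with a null set is idempotent. A *Mal'cev term*, that is, a term with $m(x,y,y)=x=m(y,y,x)$, is a cube term covered by two null sets.

**Definition 2.2.** Put $A_k=\Psi\{z,x_1,\dots,x_k\}$. Let $\gamma_k$ be the congruence on $A_k$ that relates two terms if each of the $k$ substitutions $x_i:=z$ makes them equal. The *class* of $\mathcal D$ is the supremum of all $k\geq1$ for which $\gamma_k$ is not the equality relation.

The class is at least $1$, because $z\mathrel{\gamma_1}x_1$. If it is a finite number $c$, induction on the number of retained variables gives:

> $(\ast)$ Two terms in $z,x_1,\dots,x_n$ are equal if they agree whenever $z$ is substituted for all but at most $c$ of the $x_i$.

**Example 2.3.**

1. Sets have class $1$ and no cube term.
2. Modules over a nonzero ring have class $1$ and a Mal'cev term.
3. Lie algebras over a field that are nilpotent of class at most $c$ have class $c$ and a Mal'cev term. Indeed, $a\mathrel{\gamma_k}b$ says that $a-b$, written in the generators $z$ and $x_i-z$, is a combination of monomials containing every $x_i-z$.
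4. Boolean algebras have a Mal'cev term and infinite class. In ring notation, compare $0$ with $\prod_i(x_i+z)$.

**Lemma 2.4.**

(a) *If $\mathcal D$ has a cube term and finite class, it has a Mal'cev term.*

(b) *If $\mathcal D$ is commutative and has a cube term, it has a Mal'cev term and class $1$.*

(c) *Let $\mathcal D$ have a Mal'cev term and class $c<\infty$. Let $G,G'$ be polynomials of an algebra in $c+1$ tuples of variables, and choose two values for each tuple. If $G$ and $G'$ agree at all but one of the $2^{c+1}$ combinations, they agree at the remaining one.*

Part (c) is a form of $c$-supernilpotence [3], and its proof uses Opršal's strong cube terms [15].

## 3 Syntactic and Transition $\mathcal D$-Monoids

Let $X$ be a set of letters and $Y\in\mathcal D$ an algebra of outputs. Put $X^\circledast=\Psi X^*$. A *language* is a morphism $L\colon X^\circledast\to Y$.

**Definition 3.1.** An *automaton* consists of an algebra $Q\in\mathcal D$, endomorphisms $\delta_a$ for $a\in X$, an initial state $i\in Q$ and a morphism $f\colon Q\to Y$. It is an *$n$-state* automaton if $Q$ is generated by $n$ elements.

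For $q\in Q$, let $u\mapsto q\cdot u$ be the morphism $X^\circledast\to Q$ that sends a word $w$ to the state $\delta_w(q)$ reached on input $w$. The automaton *accepts* the language $u\mapsto f(i\cdot u)$. It is *reachable* if every state has the form $i\cdot u$.

By lifting $i$ and the $\delta_a$, we can replace an $n$-state automaton by one on $\Psi n$ that accepts the same language. So the languages of such automata are the *$\mathcal D$-regular* languages in the sense of [1].

**Definition 3.2.** A *$\mathcal D$-monoid* is an algebra in $\mathcal D$ with a monoid structure whose left translations $u\bullet-$ are endomorphisms. Morphisms preserve both structures.

An example is $Q^Q$, with pointwise operations and composition from left to right.

For another example, regard $X^\circledast$ as an automaton with $\delta_a(w)=wa$, and put $u\bullet v=u\cdot v$. Every automaton satisfies
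$$q\cdot(u\bullet v)=(q\cdot u)\cdot v.$$
Indeed, both sides are morphisms in $v$. For a word $v$ they are morphisms in $u$, and these agree on words. Hence $X^\circledast$ is a $\mathcal D$-monoid, and $u\mapsto(q\mapsto q\cdot u)$ is a $\mathcal D$-monoid morphism into $Q^Q$. Its image is the *transition $\mathcal D$-monoid* $\mathsf T(Q)$.

A quotient $\mathcal D$-monoid of $X^\circledast$ *recognizes* $L$ if $L$ factors through it. For instance, $\mathsf T(Q)$ recognizes the language of $Q$. The *syntactic $\mathcal D$-monoid* $\mathsf{Syn}(L)$ is the smallest quotient recognizing $L$.

The *minimal automaton* $\mathsf{Min}(L)$ is the image of the morphism $u\mapsto(w\mapsto L(u\bullet w))$ in $Y^{X^*}$. Its transitions are left derivatives, its initial state is $L|_{X^*}$, and its output is evaluation at $\varepsilon$. It accepts $L$, it is reachable, and each state $q$ is determined by the values $f(q\cdot w)=q(w)$. These properties determine it up to isomorphism.

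**Theorem 3.3.** *In every variety, every language $L$ has a syntactic $\mathcal D$-monoid, and*
$$\mathsf{Syn}(L)\cong X^\circledast/{\sim}\;\cong\mathsf T(\mathsf{Min}(L)),$$
*where $u\sim v$ iff $L(x\bullet u\bullet y)=L(x\bullet v\bullet y)$ for all $x,y\in X^\circledast$.*

*Proof.* We follow the argument of [1]. By reachability, $u$ and $v$ act equally on $\mathsf{Min}(L)$ iff $i\cdot(x\bullet u)=i\cdot(x\bullet v)$ for all $x$. States are determined by their future outputs, so this means $u\sim v$. Thus $\sim$ is the kernel of the map onto $\mathsf T(\mathsf{Min}(L))$, which recognizes $L$.

If a quotient $e$ recognizes $L$ and $e(u)=e(v)$, then $e(x\bullet u\bullet y)=e(x\bullet v\bullet y)$ for all $x,y$. Hence $u\sim v$. ∎

**Remark 3.4.** If $\mathcal D$ is commutative, the $u$ for which $-\bullet u$ is an endomorphism form a subalgebra containing all words. So the quotients of $X^\circledast$ are $\mathcal D$-monoids in the two-sided sense of [1]. The general input objects $X$ of [1] are covered too: the free monoid on $X$ is a quotient of $\Psi|X|^*$, and composing $L$ with the quotient map changes neither $\mathsf{Syn}(L)$ nor $\mathsf{Min}(L)$.

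For groups, two-sided linearity would force the underlying group to be abelian.

**Theorem 3.5.** *Let $Y$ lie in a locally finite subvariety of $\mathcal D$; for instance, let $Y$ be finite. Then $L$ is $\mathcal D$-regular iff $\mathsf{Min}(L)$ is finite, iff $\mathsf{Syn}(L)$ is finite.*

*Proof.* Let a finitely generated $Q$ accept $L$. Its image under $q\mapsto(w\mapsto f(q\cdot w))$ is a finitely generated subalgebra of $Y^{X^*}$. It is therefore finite, and it contains $\mathsf{Min}(L)$. If $\mathsf{Min}(L)$ is finite, so is its transition monoid. Finally, $\mathsf{Syn}(L)$ with right multiplication by letters is an automaton for $L$. ∎

**Example 3.6.** In [1] a version of Theorem 3.5 for finitely presentable algebras is derived from their closure under subalgebras, quotients and finite products. That version does need commutativity.

Let $K$ be a division ring with an element $t$ transcendental over its centre $Z$, and let $\mathcal D$ consist of the left $K$-vector spaces. Take $Q=K$, $i=1$, $f=\mathrm{id}$, and one letter acting by $q\mapsto qt$. The maps $q\mapsto qt^j$ are linearly independent, because the simple ring $K\otimes_ZK^{\mathrm{op}}$ acts faithfully on $K$. So $\mathsf{Syn}(L)$ has infinite dimension.

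## 4 Generation by Words

**Definition 4.1.** The *rank* of a quotient of $X^\circledast$ is the least number of elements generating it as an algebra in $\mathcal D$. Its *word rank* is the least number of words whose images do so. We denote by $r(n)\le w(n)\le\infty$ the suprema of the rank and the word rank of $\mathsf{Syn}(L)$, taken over all $X$, $Y$ and all languages of $n$-state automata.

For sets both measures are the cardinality, and for vector spaces both are the dimension. We call $r$ or $w$ *finite* if all its values are finite. This holds in every locally finite variety. Both functions are monotone.

**Lemma 4.2.** *Let $s$ be $r$ or $w$, and let "size" mean the corresponding measure.*

(a) *The supremum of the sizes of $\mathsf T(Q)$, over all automata on $Q=\Psi n$, lies between $s(n)$ and $s(n+1)$. If $Q$ is reachable, $\mathsf T(Q)$ is itself a syntactic $\mathcal D$-monoid of size at most $s(n)$.*

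*Now let $s$ be finite and let $B\in\mathcal D$ be finitely generated.*

(b) *There is a number $\rho$ such that, for each $G\subseteq B^2$, the algebra $\langle G\rangle$ has at most $\rho$ generators. If $s=w$, they can be chosen in $G$.*

(c) *There are $e_1,\dots,e_K\in B$ such that, for each $e\in B$, some term $t$ satisfies $\varphi(e)=t(\varphi(e_1),\dots,\varphi(e_K))$ for all unary polynomials $\varphi$ of $B$.*

**Theorem 4.3.** *Every nontrivial variety $\mathcal D$ satisfies exactly one of the following.*

(a) *It has no cube term, and $w(n)\ge n^n$ for all $n$.*

(b) *It has a cube term and infinite class, and $w(n)\ge2^n/(2n)$ for infinitely many $n$.*

(c) *It has a Mal'cev term and finite class $c$, and either $w(n)=\Theta(n^{2c})$ or $w(n)=\infty$ for all large $n$.*

The lower bounds come from two families of reachable automata with three letters.

**Construction 4.4.** The automaton $R_n$ has the state algebra $\Psi\{x_1,\dots,x_n\}$ and the initial state $x_1$. Its letters act on the indices as three generators of the monoid $S=[n]^{[n]}$. Its words thus act as the endomorphisms $\delta_\varphi\colon x_i\mapsto x_{\varphi(i)}$, for $\varphi\in S$.

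For $\ell\ge k\ge1$, the automaton $Q_{\ell,k}$ has the state algebra
$$\Psi\{z,y_1,\dots,y_\ell,y'_1,\dots,y'_\ell\}$$
and the initial state $y_1$. Two letters $\alpha,\beta$ fix $z$ and act on the indices as generators of the symmetric group. A third letter $\eta$ sends $y_j$ to $y'_j$ for $j\le k$, and all other generators to $z$.

Let $J,I$ be $k$-element subsets of $[\ell]$. A word has *type* $(J,I)$ if it maps the $y_j$ with $j\in J$ bijectively onto the $y'_i$ with $i\in I$. A word with exactly one $\eta$ has a unique type, and other words have none. Fix words $w_{J,I}$ for which the bijection preserves the order of indices.

For $a\in A_k$ and $J=\{j_1<\dots<j_k\}$, put $a^J=a(z,y_{j_1},\dots,y_{j_k})$. Let $p_I\colon Q_{\ell,k}\to A_k$ send the $y'_i$ with $i\in I$, in order, to $x_1,\dots,x_k$, and all other generators to $z$. For every word $w$,
$$p_I(a^J\cdot w)=a(z,\xi_1,\dots,\xi_k),\tag{1}$$
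where $\xi$ does not depend on $a$. If $w$ has type $(J,I)$, then $\xi$ is a permutation of $(x_1,\dots,x_k)$, namely the identity for $w_{J,I}$. Otherwise some $\xi_j$ equals $z$.

**Proposition 4.5.** *If $\gamma_k$ is not equality, then $w(2\ell+1)\ge\binom\ell k^2$ for all $\ell\ge k$.*

*Proof.* Choose $a\ne b$ with $a\mathrel{\gamma_k}b$. Consider the morphisms $\tau\mapsto p_I(a^J\cdot\tau)$ and $\tau\mapsto p_I(b^J\cdot\tau)$ on $\mathsf T(Q_{\ell,k})$. By (1), they differ at $w_{J,I}$ and agree on all words not of type $(J,I)$. So a generating set of words contains a word of every type. ∎

**Proposition 4.6.** *Let $\mathcal D$ have a Mal'cev term and class $c<\infty$, and let $s\in\{r,w\}$ be finite. Then there is a constant $\rho$ with $s(n)\le\rho\binom{n-1}{c}^2$ for all $n>c$.*

*Proof sketch.* A transition is determined by its components between subalgebras on $c+1$ generators. The Mal'cev term allows these components to be generated one at a time. ∎

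*Proof of Theorem 4.3.* By Lemma 2.4(a), the conditions on terms and class partition the varieties.

For (a), suppose that $\delta_\varphi=t(\delta_{\psi_1},\dots,\delta_{\psi_h})$ in $\mathsf T(R_n)$, with all $\psi_j\neq\varphi$. Evaluate at $x_i$, and substitute $x$ for $x_{\varphi(i)}$ and $y$ for the other generators. This shows that $\{j:\psi_j(i)\ne\varphi(i)\}$ is null. These sets cover $[h]$, so $t$ is a cube term. Without a cube term, all $n^n$ maps are therefore needed.

For (b), apply Proposition 4.5 with $\ell=2k$ and $n=4k+1$, and use $\binom{2k}k^2\ge16^k/(4k)$.

For (c), combine Proposition 4.5 for $k=c$ with Proposition 4.6. ∎

**Example 4.7.** Each of the three growth rates occurs.

1. Sets have $w(n)=n^n$.

2. Boolean algebras have $w(n)\le16^n$. Indeed, $\mathsf T(\Psi n)$ is the algebra of boolean functions generated by the maps $(q,p)\mapsto p(q\cdot w)$, where $q\in\Psi n$ and $p\colon\Psi n\to2$. A set of words generates it once it separates the same arguments as all words do. One word for each occurring quadruple $(p,p',p\delta_w,p'\delta_w)$ suffices.

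3. The Lie algebras of Example 2.3 over a finite field have $w(n)=\Theta(n^{2c})$. So every even exponent occurs.

**Remark 4.8.** "Infinitely many" in (b) cannot be replaced by "almost all". Take vector spaces over $\mathbb F_2$ with one alternating multilinear product of each arity $k_1<k_2<\cdots$, where every product with a product as an argument is zero. This variety is locally finite and has infinite class.

For $n<k_{j+1}$, its $n$-generated algebras lie in the subvariety where all products of arity above $k_j$ vanish. That subvariety has class $k_j$, so $w(n)\le C_jn^{2k_j}$ with $C_j$ independent of $k_{j+1}$. Now let the $k_j$ grow fast.

## 5 Generation by Arbitrary Elements

Rank can be much smaller than word rank. Abelian groups have $r(n)\le n^2$. But $w$ is not finite for them, by Lemma 4.2(b), since $\mathbb Z$ has arbitrarily large irredundant generating sets. The lower bounds nevertheless persist.

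**Theorem 5.1.**

(a) *Let $\mathcal D$ have no cube term. If $\mathcal D$ is commutative or idempotent, then $r(n)\ge n^n$. If $\Psi2$ is finite, then $r(n)\ge n^n/2^{|\Psi2|}$.*

(b) *Let $\mathcal D$ be congruence modular, for instance a variety with a cube term. Unless it has a Mal'cev term and finite class, there is an $\epsilon>0$ with $r(n)\ge2^{\epsilon n}$ for infinitely many $n$.*

(c) *If $\mathcal D$ has a Mal'cev term and finite class $c$, then either $r(n)=\Theta(n^{2c})$ or $r(n)=\infty$ for all large $n$.*

*Proof sketch.* For (a), we turn a small generating set of $\mathsf T(R_n)$ into a cube term. For (b) without a Mal'cev term, finiteness of $r$ yields a finite nonsolvable algebra. The remaining cases rest on the next lemma. ∎

**Lemma 5.2.** *Let $r$ be finite, and let $\gamma$ be a congruence other than equality on some $A\in\mathcal D$. Let $P\subseteq A^K$ be such that every $\gamma$-class is contained in the image of $P$ under a polynomial $A^K\to A$.*

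*Let $M\in\mathcal D$ and $\tau_1,\dots,\tau_N\in M^K$. Suppose that $\mathcal H$ is a set of morphisms $M\to A$, all equal modulo $\gamma$, with*
$$P^N\subseteq\{(h\tau_1,\dots,h\tau_N):h\in\mathcal H\}.$$
*Then $M$ needs at least $N$ generators.*

Theorem 5.1 and Lemma 2.4 give the following.

**Corollary 5.3.** *Let $\mathcal D$ be commutative, locally finite, congruence modular or idempotent. Then $r$ is polynomially bounded iff it is finite and $\mathcal D$ has a Mal'cev term and finite class $c$. In that case $r(n)=\Theta(n^{2c})$.*

**Corollary 5.4.** *In a nontrivial commutative variety, either $r(n)=\Theta(n^2)$, or $r(n)\ge n^n$ for all large $n$. If the variety is also locally finite, the first case holds iff it has a Mal'cev term.*

So in the setting of [1], nothing lies between vector spaces and sets. For example, $r(n)\ge n^n$ for convex sets, and for modules over every commutative semiring that is not a ring.

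## 6 Conclusions and Future Work

The syntactic monoid and its two constructions do not depend on commutativity, and its size is governed by cube terms and supernilpotence. For word rank, our classification of polynomial growth covers all varieties.

For rank, one case is left open: a variety that is not congruence modular, commutative or idempotent, and in which $\Psi2$ is infinite. We do not know whether $r$ must then be superpolynomial. It would also be interesting to determine the exact growth rates within cases (a) and (b) of Theorem 4.3.

## A Proofs

We use the following published results.

- **(F1)** [6] A variety with a cube term is congruence modular. For some $d\ge2$ it has a *$d$-edge term*, that is, a $(d+1)$-ary term with the null sets $\{1,2\},\{1,3\},\{4\},\dots,\{d+1\}$.
- **(F2)** [9] In a congruence modular variety, the commutator of congruences preserves joins in each argument and satisfies $[\beta,\beta']\le\beta\wedge\beta'$. For $\theta\le\beta\wedge\beta'$ one has $[\beta/\theta,\beta'/\theta]=([\beta,\beta']\vee\theta)/\theta$. Every solvable algebra has a Mal'cev term operation.
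- **(F3)** [12] Let $Y$ be a finite algebra in a congruence modular variety that is not a direct product of nilpotent algebras. Then for some $\epsilon>0$ and all large $n$, it has at least $2^{2^{\epsilon n}}$ term operations of arity $n$.
- **(F4)** [13] In an idempotent variety without a cube term, $\Psi2$ has a nonempty proper subset $U$ such that every term has an *absorbing* position. This means that the value of the term lies in $U$ whenever the argument at that position does.

### Proof of Lemma 2.4

(a) Let $c$ be the class, and let $e$ be a $d$-edge term with $d$ minimal. If $d=2$, then $e(y,x,z)$ is a Mal'cev term.

Suppose $d\ge3$, so that $e(z,\dots,z,y)=z$. For disjoint $d$-tuples of variables put
$$F(\bar x_1,\dots,\bar x_{c+1},y)=e(\bar x_1,e(\bar x_2,\dots e(\bar x_{c+1},y)\dots)).$$
If $z$ replaces all but at most $c$ variables, some $\bar x_i$ becomes $(z,\dots,z)$, and the last argument no longer matters. By $(\ast)$ we get $F(\dots,y)=F(\dots,z)$. Thus $F$ is independent of its last argument.

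Hence $F(\bar x,\dots,\bar x,y)$ defines a $d$-ary term. Choosing $x$ as the last argument shows that $\{1,2\},\{1,3\},\{4\},\dots,\{d\}$ are null for it. This contradicts the minimality of $d$.

(b) Let the null sets $B_1,\dots,B_d$ cover the positions of $t$. Let $k\ge d$ and $a\mathrel{\gamma_k}b$. The term operations $a,b\colon A_k^{k+1}\to A_k$ are homomorphisms, so their equalizer is a subalgebra.

For a position $j$ of $t$, let $\zeta_j$ arise from $(z,x_1,\dots,x_k)$ by replacing $x_i$ with $z$ whenever $i\le d$ and $j\in B_i$. Each $\zeta_j$ lies in the equalizer. So does $t((\zeta_j)_j)=(z,x_1,\dots,x_k)$, and hence $a=b$.

The class is therefore below $d$, and (a) gives a Mal'cev term. Repeating the argument with $d=2$ gives class $1$.

(c) Define terms $\kappa_k$ in variables $y_e$, where $e\in\{0,1\}^k$ and $e\ne1\cdots1$, by
$$\kappa_1=y_0,\qquad \kappa_{k+1}=m\bigl(\kappa_k((y_{e1})_e),\ \kappa_k((y_{e0})_e),\ y_{1\cdots10}\bigr).$$
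Suppose a family $(y_e)_{e\in\{0,1\}^k}$ does not depend on some coordinate of $e$. Then $\kappa_k$ returns $y_{1\cdots1}$. This follows by induction, using one Mal'cev identity for the last coordinate and the other for the earlier ones.

Let $G$ be a term, and take disjoint tuples of variables $\bar x_i^0,\bar x_i^1,\bar p$. Put $G_e=G(\bar x_1^{e_1},\dots,\bar x_{c+1}^{e_{c+1}},\bar p)$. If $z$ replaces all but at most $c$ variables, then $\bar x_i^0=\bar x_i^1$ for some $i$. So $(\ast)$ shows that
$$G_{1\cdots1}=\kappa_{c+1}((G_e)_e)$$
is an identity of $\mathcal D$. The same identity holds for $G'$, which proves the claim. ∎

### Proof of Lemma 4.2

(a) If $Q=\Psi n$ accepts $L$, then $\mathsf{Syn}(L)$ is a quotient of $\mathsf T(Q)$. This gives the lower bound. A reachable $Q$ with output $\mathrm{id}_Q$ is minimal, so Theorem 3.3 gives the last assertion.

For arbitrary $Q=\Psi n$, add a free generator as the new initial state, fixed by the old letters. Add $n$ letters that send it to the old generators and fix those. The new automaton is reachable. Restriction to $Q$ maps its transition monoid onto $\mathsf T(Q)$, and words to words.

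Statements (b) and (c) pass to quotients of $B$, so let $B=\Psi h$ with $h\ge1$.

(b) Let $G\neq\emptyset$. Adjoin free generators $y_1,y_2$ to $B$, and let each $g\in G$ act as a letter by $y_i\mapsto g_i$, fixing $B$. Let $p$ be one of these transitions. The morphism
$$\tau\mapsto(p(y_1\cdot\tau),\,p(y_2\cdot\tau))$$
maps the words onto $G$ and the transition monoid onto $\langle G\rangle$. So $\rho=s(h+3)$ works.

(c) Adjoin one free generator $y$, and let each $e\in B$ act by the evaluation $\mathrm{ev}_e\colon y\mapsto e$. Let $p$ be one of these transitions. Then $\tau\mapsto p\circ\tau$ maps the transition monoid onto the subalgebra of $B^{\Psi(h+1)}$ generated by all $\mathrm{ev}_e$.

This algebra is finitely generated, so finitely many $\mathrm{ev}_{e_1},\dots,\mathrm{ev}_{e_K}$ generate it. The claim follows because the unary polynomials of $B$ are the maps $e\mapsto\mathrm{ev}_e(q)$ with $q\in\Psi(h+1)$. ∎

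### Proof of Proposition 4.6

Let $E$ be the subalgebra of $A_c^{A_c}$ generated by all endomorphisms. It is a transition monoid, so it is finitely generated. Let $\rho$ be its constant from Lemma 4.2(b).

Consider any automaton on $Q=A_{n-1}$. For $J\subseteq[n-1]$, let $\pi_J$ be the endomorphism substituting $z$ for all $x_j$ with $j\notin J$.

*Step 1: $\mathsf T(Q)$ embeds into $E^N$, where $N=\binom{n-1}c^2$.*

For $c$-element sets $I,J$, send $\tau$ to the map $\pi_JQ\to\pi_IQ$ given by $q\mapsto\pi_I(q\cdot\tau)$. Both algebras are copies of $A_c$, and words yield homomorphisms. So this defines a morphism $\mathsf T(Q)\to E^N$.

Suppose that $\tau$ and $\tau'$ have the same image. By $(\ast)$ they agree on $\pi_JQ$ whenever $|J|\le c$. We extend this to all $J$ by induction.

Let $|J|>c$ and $q\in\pi_JQ$. Write $\tau=t(w_1,\dots,w_h)$ and $\tau'=t'(w_1,\dots,w_h)$ with words $w_l$. Then
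$$q\cdot\tau=t\bigl((q(z\cdot w_l,x_1\cdot w_l,\dots,x_{n-1}\cdot w_l))_l\bigr),$$
and likewise for $\tau'$. Regard these as polynomials in the tuples $(x_j\cdot w_l)_l$ for $c+1$ indices $j\in J$. Replacing such a tuple by $(z\cdot w_l)_l$ amounts to substituting $z$ for $x_j$ in $q$. By induction, the two polynomials agree after every nonempty set of replacements. Lemma 2.4(c) gives $q\cdot\tau=q\cdot\tau'$.

*Step 2: For every $N\geq1$ and $G\subseteq E^N$, the algebra $\langle G\rangle$ has at most $\rho N$ generators, which lie in $G$ if $s=w$.*

For $N=1$, embed $E$ diagonally in $E^2$.

For $N>1$, choose by induction a set $G_0\subseteq\langle G\rangle$ of at most $\rho(N-1)$ elements that generates the projection to the first $N-1$ coordinates. For $g\in G$, choose $\hat g\in\langle G_0\rangle$ agreeing with $g$ in those coordinates. Let $R$ be the algebra generated by the pairs $(\hat g,g)$.

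The last coordinates map $R$ into $E^2$. The image is generated by the images of at most $\rho$ pairs from $R$. Add their second components to $G_0$.

For $g\in G$, these pairs generate a pair $(d,d')$ with the same last coordinates as $(\hat g,g)$. We have $d\in\langle G_0\rangle$, and $d,d'$ agree in all other coordinates. Hence $g=m(\hat g,d,d')$, and the enlarged set generates $\langle G\rangle$. If $s=w$, all choices can be made among the given generators.

Apply Step 2 to the images of the words, and use Lemma 4.2(a). ∎

### Proof of Lemma 5.2

Suppose that $g_1,\dots,g_{N-1}$ generate $M$. For fixed $j$, the values $h(g_j)$ with $h\in\mathcal H$ lie in one $\gamma$-class, and hence in one polynomial image of $P$. Writing the components of the $\tau_i$ as terms in the $g_j$, we obtain a polynomial map
$$d=(d',o)\colon(A^K)^{N-1}\to(A^K)^{N-1}\times A^K\qquad\text{with}\qquad d(P^{N-1})\supseteq P^N.$$

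Put $o_l=o\circ(d')^l$. We claim that the image of $P^{N-1}$ under $(o_0,\dots,o_l)$ contains $P^{l+1}$. To obtain $(v_0,\dots,v_l)$, choose by induction a preimage $p'\in P^{N-1}$ of $(v_1,\dots,v_l)$. Then choose $p\in P^{N-1}$ with $d(p)=(p',v_0)$.

Some $\gamma$-class has two elements, so $|P|\ge2$. Hence $o_l$ is not a function of $o_0,\dots,o_{l-1}$. The algebras of functions generated by the components of $o_0,\dots,o_l$ therefore form a strictly increasing chain.

This chain lies in the algebra generated by the projections and the finitely many constants occurring in $d$. Its union is not finitely generated, which contradicts Lemma 4.2(b). ∎

### Proof of Theorem 5.1(a)

Suppose that $\mathsf T(R_n)$ is generated by $g_1,\dots,g_h$. Choose terms with
$$g_j=u_j((\delta_\psi)_{\psi\in S})\qquad\text{and}\qquad\delta_\varphi=t_\varphi(g_1,\dots,g_h).$$
Let $W_\varphi=t_\varphi(u_1,\dots,u_h)$, where the $u_j$ receive disjoint variables. Its set of positions is $[h]\times S$.

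Put $B_{\varphi,i}=\{\psi\in S:\psi(i)\ne\varphi(i)\}$. Evaluation at $x_i$ shows, as in Theorem 4.3, that $[h]\times B_{\varphi,i}$ is null for $W_\varphi$. Thus $W_\varphi$ is idempotent, and every position outside $[h]\times\{\varphi\}$ lies in a null set.

*The idempotent case.* By (F4), choose an absorbing position $\psi_j$ of each $u_j$. If $j$ is absorbing for $t_\varphi$, then $(j,\psi_j)$ is absorbing for $W_\varphi$. An absorbing position lies in no null set, as one sees by giving $y$ a value in $U$ and $x$ a value outside $U$. So $\psi_j=\varphi$. Hence $j\mapsto\psi_j$ is surjective, and $h\ge n^n$.

*The commutative case.* Suppose $h<n^n$. Nest all the terms $W_\varphi$ inside one another, with one level for each $\varphi\in S$ and with distinct variables throughout. The positions of the resulting term $W$ are the families $v=(v_\varphi)_{\varphi\in S}$ in $[h]\times S$. By commutativity, the order of the levels is immaterial.

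If $B$ is null for $W_\varphi$, then $\{v:v_\varphi\in B\}$ is null for $W$, by idempotence. Since $W$ is not a cube term, some position $v$ lies in no null set. It must satisfy $v_\varphi=(j_\varphi,\varphi)$ for all $\varphi$. As $h<|S|$, there are $\varphi\ne\psi$ with $j_\varphi=j_\psi=:j$.

Make $\varphi$ and $\psi$ the two innermost levels. Interchanging $t_\psi$ with each $u_a$ brings these levels into the form
$$t_\varphi\Bigl(\bigl(t_\psi((V_{ab})_b)\bigr)_a\Bigr),\qquad V_{ab}=u_a\Bigl(\bigl(u_b((x_{(a,\chi),(b,\chi')})_{\chi'})\bigr)_\chi\Bigr).$$
Since $u_j$ commutes with itself, $V_{jj}$ is invariant under transposing $\chi$ and $\chi'$. The induced permutation of positions leaves $W$ unchanged, and so it preserves null sets.

This permutation sends $v$ to a position $v'$ with $v'_\varphi=(j,\psi)$, which lies in a null set. That is a contradiction.

*The case of finite $\Psi2$.* Suppose $h\,2^{|\Psi2|}<n^n$. Put
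$$H_{j,\varphi}=\{u_j[B_{\varphi,i}]:i\in[n]\}\subseteq\Psi2.$$
For fixed $j$, at most $2^{|\Psi2|}$ maps $\varphi$ share their set $H_{j,\varphi}$ with no other map. So there is a $\varphi$ such that, for every $j$, some $\psi\ne\varphi$ has $H_{j,\psi}=H_{j,\varphi}$.

Given $j$ and such a $\psi$, choose $i'$ with $\psi(i')\neq\varphi(i')$. Then choose $i$ with $u_j[B_{\varphi,i}]=u_j[B_{\psi,i'}]$. In the null set $[h]\times B_{\varphi,i}$, replace the $j$-th block by $B_{\psi,i'}$. The value of $u_j$ does not change, so the new set is null. It contains $(j,\varphi)$.

Thus $W_\varphi$ is a cube term, a contradiction. ∎

### Proof of Theorem 5.1(b)

We may assume that $r$ is finite.

*Case 1: $\mathcal D$ has no Mal'cev term.* The Mal'cev identities involve two variables, so $\Psi2$ is not solvable, by (F2). Its congruences satisfy the ascending chain condition, by Lemma 4.2(b). Hence it has a nonsolvable quotient $Y$ all of whose proper quotients are solvable.

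Any two nonzero congruences $\beta,\beta'$ of $Y$ contain a common member of the derived series. Since that series never reaches $0$, we get $[\beta,\beta']\ne0$.

We show that $Y$ is finite. Let $F$ be the algebra of unary polynomial functions of $Y$, and let $\theta_e$ be the kernel of evaluation at $e\in Y$. We have $F/\theta_e\cong Y$. By (F2) and the preceding paragraph, a finite meet of congruences of $F$ lies below $\theta_e$ only if one of them does.

Lemma 4.2(c) gives $e_1,\dots,e_K$ with $\bigwedge_l\theta_{e_l}=0$. So each $e$ satisfies $\theta_{e_l}\le\theta_e$ for some $l$. Now $\theta_{e_l}$ relates the identity function to the constant $e_l$, and hence $e=e_l$. Thus $Y$ is finite.

For $n\ge|Y|$, let $p\colon R_n\to Y$ map the generators onto $Y$. Every morphism $R_n\to Y$ has the form $p\circ\delta_\varphi$. So states $q$ that induce different term operations on $Y$ give different morphisms $\tau\mapsto p(q\cdot\tau)$ from $\mathsf T(R_n)$ to $Y$. By (F3),
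$$|Y|^{r(n)}\ge2^{2^{\epsilon n}}$$
for all large $n$. This proves the claim, with a smaller $\epsilon$.

*Case 2: $\mathcal D$ has a Mal'cev term and infinite class.* Take $k$ such that $\gamma=\gamma_k$ is not equality. Choose $e_1,\dots,e_K\in A_k$ as in Lemma 4.2(c), and put
$$P=\{(m(b,a,e_1),\dots,m(b,a,e_K)):b\mathrel\gamma a\}.$$
Given $a$, let $t$ be the term provided by that lemma for $e=a$. For all $b\mathrel\gamma a$,
$$b=m(b,a,a)=t(m(b,a,e_1),\dots,m(b,a,e_K)).$$
So the class of $a$ is contained in $t(P)$.

Extend $Q_{2k,k}$ by a free generator $o$, fixed by $\alpha,\beta,\eta$. Add letters $\lambda_1,\dots,\lambda_K$, where $\lambda_l$ sends $o$ to $e_l(z,y'_1,\dots,y'_k)$ and fixes the other generators. This affects neither types nor (1). Extend $p=p_{[k]}$ by $p(o)=z$.

Choose a pair $b_J\mathrel\gamma a_J$ for each $k$-element set $J$. Let $q$ be the state obtained from $o$ by applying the polynomials $m((b_J)^J,(a_J)^J,-)$ one after another. Put $h(\tau)=p(q\cdot\tau)$.

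For a word $w$, the value $h(w)$ arises from $p(o\cdot w)$ by applying the maps
$$m\bigl(p((b_J)^J\cdot w),\ p((a_J)^J\cdot w),\ -\bigr).$$
By (1), such a map is the identity unless $w$ has type $(J,[k])$. It is always the identity modulo $\gamma$, because $\gamma$ is invariant under permutations of the $x_i$.

So $h$ equals $\tau\mapsto p(o\cdot\tau)$ modulo $\gamma$, whichever pairs were chosen. Moreover,
$$h(w_{J,[k]}\lambda_l)=m(b_J,a_J,e_l).$$
Apply Lemma 5.2 to the tuples $\tau_J=(w_{J,[k]}\lambda_l)_l$. With Lemma 4.2(a), this gives $r(4k+3)\ge\binom{2k}k$ for infinitely many $k$. ∎

### Proof of Theorem 5.1(c)

Let $r$ be finite. The upper bound is Proposition 4.6.

For the lower bound put $\gamma=\gamma_c$. Let $b\mathrel\gamma a$ and $b_l\mathrel\gamma a_l$, let $e,e_l\in A_c$, and let $\sigma$ be a basic operation. We claim that
$$m(m(b,a,e),e,a)=b,\tag{2}$$
$$\sigma\bigl((m(b_l,a_l,e_l))_l\bigr)=m(\sigma(\bar b),\sigma(\bar a),\sigma(\bar e)).\tag{3}$$

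To see this, regard $a,b,a_l,b_l$ as polynomials in $x_1,\dots,x_c$, and $e$ or $\bar e$ as one further tuple of variables. If some $x_i$ is given the value $z$, then $a=b$ and $\bar a=\bar b$, and both equations hold for all values of the further tuple. If the $x_i$ keep their values, the equations hold for $e=a$ and $\bar e=\bar a$. Lemma 2.4(c) now proves the claim.

Let $P$ be the $\gamma$-class of $z$. By (2) with $e=z$, the class of any $a$ is contained in $m(P,z,a)$.

Let $M=\mathsf T(Q_{\ell,c})$, and put $h_0(\tau)=p_{[c]}(z\cdot\tau)$. This morphism sends all words to $z$. For $v\in P$, put
$$h_{J,I,v}(\tau)=p_I(v^J\cdot\tau).$$
By (1), this morphism equals $h_0$ modulo $\gamma$. It has the value $v$ at $w_{J,I}$, and the value $z$ at all other $w_{J',I'}$.

By (3), if $h'\colon M\to A_c$ is a morphism, then so is $m(h_{J,I,v},h_0,h')$, and it equals $h'$ modulo $\gamma$. Given elements $v_{J,I}\in P$, start from $h'=h_0$ and perform this step once for each $(J,I)$, with $v=v_{J,I}$. The resulting morphism equals $h_0$ modulo $\gamma$ and sends each $w_{J,I}$ to $v_{J,I}$.

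Lemma 5.2 with $K=1$ yields $r(2\ell+1)\ge\binom\ell c^2$. Since $r$ is monotone, $r(n)=\Omega(n^{2c})$. ∎
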